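\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\allowdisplaybreaks

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Lt}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Conservation laws of the Euler equations]{Conservation laws and
Hamiltonian operators of the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All local conservation laws of the incompressible Euler equations are found, in
any space dimension $n\ge2$ and with no restriction on the order. They are
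spanned by volume, momentum, angular momentum, energy, and helicity ($n$ odd) or
the enstrophies ($n$ even). For $n=2,3$ this proves a conjecture made by Olver
in 1982. We also show that the Lie--Poisson operator is, up to a constant
factor, the only local Hamiltonian operator of these equations, and that they
have no local Lagrangian in the Eulerian variables. The proofs are carried out
on the $\ell$- and $\ell^*$-coverings.
\end{abstract}
\maketitle

\section*{Introduction}

We determine the local conservation laws and the local Hamiltonian operators of
the Euler equations
\begin{equation}\label{eq:euler}
  u_t+(u\cdot\nabla)u+\nabla p=0,\qquad \dv u=0,\qquad x\in\R^n,\quad n\ge2.
\end{equation}
Here \emph{local} means that densities, fluxes, and coefficients of operators
are smooth functions of $t$, $x$, and finitely many derivatives of $u$ and $p$.
Two tools are used: the \emph{$\Delta$-coverings} of Kersten, Krasil'shchik, and
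Verbovetsky~\cite{KKV}, and a \emph{control system} that governs the jet of a
solution along a fluid particle.

Section~\ref{sec:gen} lists the classical conservation laws and introduces the
control system. In Section~\ref{sec:cov}, following~\cite{KKV}, we replace the
operator equations
\begin{equation}\label{eq:oper}
  \ell_\E\circ B=B'\circ\ell_\E^*,\qquad \ell^*_\E\circ C=C'\circ\ell_\E,
\end{equation}
where $\ell_\E$ is the linearization of~\eqref{eq:euler}, by equations for
fiberwise linear functions on two coverings. Hamiltonian operators solve the
first equation. The linearized generating function of a conservation law solves
the second one up to a term of order zero. In both cases the leading symbol
obeys a transport equation, which is solved in Section~\ref{sec:tr}. It has
solutions of arbitrarily high degree, so leading symbols alone give no bound on
the order. The bound comes from an obstruction in lower terms, computed in
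Section~\ref{sec:app}.

In Section~\ref{sec:cl}, we prove that the classical list of conservation laws
is complete. Olver~\cite{O82} conjectured this for $n=2,3$, and as far as we
know the conjecture has remained open. Serre~\cite{Se} found the conserved
integrals with first-order densities for $n=3$. The Casimir functionals, which
are invariant under all volume-preserving diffeomorphisms, were described
in~\cite{EPT} for $n=3$ and in~\cite{IK} for $n=2$. Those results do not apply
to quantities preserved by the Euler flow alone. For the Navier--Stokes
equations, conservation laws of all orders were computed in~\cite{GY}. The same
section shows that \eqref{eq:euler} is not equivalent to a system of
Euler--Lagrange equations for $u$ and $p$.

In Section~\ref{sec:ham}, we prove that the Hamiltonian structure
of~\cite{Ar,O82} is unique, so that the Euler equations have no local
bi-Hamiltonian structure. The Appendix shows that our use of pseudodifferential
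operators loses no information.

\section{Generalities: The Euler equations and their jets}\label{sec:gen}

\subsection{Vorticity}
Let $\E^\infty$ be the infinite prolongation of~\eqref{eq:euler}, and let $\F$
be the algebra of smooth functions of finite order on $\E^\infty$ or on the open
subset under consideration. The spatial operations $\nabla$, $\dv$, $d$, and the
Lie derivative $L_X$ are formed with the total derivatives $D_1,\dots,D_n$. The
Euclidean metric and volume form are $g$ and $\vol$. We identify a vector $X$
with the $1$-form $X^\flat$, except under a Lie derivative. Put
\begin{gather*}
  A=(D_ju^i),\qquad S=\tfrac12(A+A^T),\qquad \Omega=du^\flat,\\
  \D=D_t+u\cdot\nabla,\qquad \Lt=D_t+L_u.
\end{gather*}
We also write $\Omega$ for the skew operator $X\mapsto\iota_X\Omega$. Then
\begin{equation}\label{eq:lie}
  \Lt X=\D X-AX,\qquad \Lt X^\flat=\D X+A^TX,\qquad \Omega X=(A-A^T)X.
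\end{equation}
The operator $\Lt$ commutes with $d$ and $\dv$, and $\Lt\Omega=0$.

Let $m=\lfloor n/2\rfloor$. Define a function $\lambda$ and a vector field
$\omega$ by
\begin{align*}
  \lambda&=0, & \iota_\omega\vol&=\Omega^m/m! &&\text{for odd $n$},\\
  \lambda\,\vol&=\Omega^m/m!, &
  \iota_\omega\vol&=d\lambda\wedge\Omega^{m-1}/(m-1)! &&\text{for even $n$}.
\end{align*}
Thus for odd $n$ a function of $\lambda$ is a constant. In both cases
\begin{equation}\label{eq:omega}
  \dv\omega=0,\qquad\Lt\omega=0,\qquad\D\lambda=0,\qquad
  \iota_\omega\Omega=\lambda\,d\lambda.
\end{equation}
For even $n$, the last identity follows by contracting the definition of
$\lambda$ with $\omega$.

\begin{definition}
A point of $\E^\infty$ is \emph{generic} if $S\ne0$, $\omega\ne0$, and, for even
$n$, $\lambda\ne0$.
\end{definition}

\begin{example}\label{ex:a}
Let $\Omega=a(x^1)\,dx^1\wedge dx^2+\sum_{i=2}^m dx^{2i-1}\wedge dx^{2i}$. For
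odd $n$ we have $\omega=a\,\partial_n$. For even $n$ we have $\lambda=a$ and
$\omega=-a'\partial_2$.
\end{example}

Since $S$, $\omega$, $\lambda$ are polynomial in the jet variables, generic
points form a dense open set.

\subsection{The classical conservation laws}
The linearization of~\eqref{eq:euler} and its adjoint are
\begin{align*}
  \ell_\E(v,q)&=(\D v+Av+\nabla q,\ \dv v),\\
  \ell_\E^*(\psi,\chi)&=-(\D\psi-A^T\psi+\nabla\chi,\ \dv\psi).
\end{align*}
The principal symbol of $\ell_\E$ at a covector $(\tau,\xi)$ has determinant
$-(\tau+u\cdot\xi)^{n-1}\xi^2$, where $\xi^2=\xi\cdot\xi$. Hence the system is
normal: locally it takes the Cauchy--Kovalevskaya form after a linear change of
$t,x$. For such a system a conservation law is determined, modulo trivial ones,
by its \emph{generating function} $(\eta,\kappa)\in\ker\ell_\E^*$;
see~\cite{Vi} and \cite[Theorem~4.26]{O93}. The known laws are as follows
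(see~\cite{Mor,Mof,O82,KC}):
\begin{equation}\label{eq:list}
\begin{array}{lll}
  &\text{density}&(\eta,\kappa)\\[2pt]
  \text{volume}&0\ \ (\text{flux } bu)&(0,\ b)\\
  \text{momentum}&a\cdot u&(a,\ a\cdot u-\dot a\cdot x)\\
  \text{angular momentum}&Wx\cdot u&(Wx,\ Wx\cdot u)\\
  \text{energy}&|u|^2/2&(u,\ p+|u|^2/2)\\
  \text{helicity, $n$ odd}&u^\flat\wedge\Omega^m/((m+1)!\,\vol)&(\omega,\ 0)\\
  \text{enstrophy, $n$ even}&F(\lambda)&(F''\omega,\ F-\lambda F').
\end{array}
\end{equation}
Here $a(t)$, $b(t)$, $F(\lambda)$ are arbitrary smooth functions, $a$ being
vector-valued, and $W$ is a constant skew matrix.

\subsection{The control system}
For a tensor field $T$, let $T_{[k]}$ be the term of degree $k$ in the Taylor
series of $T(x+y)$ in $y$. Thus $u_{[k]}$ lies in the space $\g_k$ of
divergence-free vector fields with homogeneous polynomial components of degree
$k$. The map $X\mapsto dX^\flat$ takes $\g_k$ onto the closed $2$-forms with
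coefficients of degree $k-1$. Its kernel $\h_k\ne0$ consists of the gradients of
harmonic polynomials of degree $k+1$. Fix linear projections $\g_k\to\h_k$,
denote the image of $u_{[k]}$ by $h_k$, and put $h_{-1}=p$. Note that $h_0=u$.

\begin{proposition}\label{pr:coord}
The functions $t$, $x$, $\Omega_{[k]}$ \textup{(}$k\ge0$\textup{)}, and
$\D^jh_k$ \textup{(}$j\ge0$, $k\ge-1$\textup{)} are coordinates on $\E^\infty$.
One has $\D t=1$, $\D x=h_0$, and
\begin{equation}\label{eq:push}
  \D\sum_k\Omega_{[k]}=-L_X\sum_k\Omega_{[k]},\qquad X=\sum_{k\ge1}u_{[k]},
\end{equation}
where the Lie derivative is taken in the variables $y$.
\end{proposition}

\begin{proof}
A formal solution is obtained by choosing a divergence-free initial velocity and
solving $\nabla^2p=-\tr A^2$ successively for the time derivatives of $p$. So
$t$, $x$, $u_{[k]}$, and the harmonic components of the polynomials
$(D_t^jp)_{[k]}$ are coordinates. Arrange them by differential order, and within
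one order put $u_{[k]}$ first and the others by increasing $j$.

The pair $(\Omega_{[k-1]},h_k)$ is linearly equivalent to $u_{[k]}$. For $j\ge1$
and $k\ge0$, the function $\D^jh_k$ is minus the gradient of the harmonic
component of $(D_t^{j-1}p)_{[k+1]}$, plus a function of earlier coordinates.
Likewise, $\D^jp-D_t^jp$ is a function of earlier coordinates. The change of
variables is therefore triangular. Formula~\eqref{eq:push} is the Taylor
expansion of $\Lt\Omega=0$.
\end{proof}

Along a particle, then, the $h_k$ are arbitrary functions of time. We call them
the \emph{controls}.

\begin{remark}
Steering an ideal fluid by potential flows is an idea from boundary control
theory, see~\cite{Co}. We need only this formal version of it.
\end{remark}

\section{The $\ell$- and $\ell^*$-coverings}\label{sec:cov}

\subsection{Fiberwise linear functions}
Let $\Delta$ be an operator in total derivatives on $\E^\infty$. The
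$\Delta$-covering~\cite{KKV} is obtained by adjoining new dependent variables
$w$ subject to $\Delta(w)=0$. A fiberwise linear function on it is an operator
in total derivatives applied to $w$, that is, an operator taken modulo those of
the form $\square\circ\Delta$.

By~\eqref{eq:lie}, the $\ell_\E$- and $\ell^*_\E$-coverings are given,
respectively, by
\begin{align}
  \Lt v^\flat+\iota_v\Omega+dq&=0, &\dv v&=0,\label{eq:l}\\
  (\Lt\psi)^\flat+\iota_\psi\Omega+d\chi&=0, &\dv\psi&=0.\label{eq:l*}
\end{align}
Denote their modules of fiberwise linear functions by $M$ and $N$. Solutions $B$
of~\eqref{eq:oper}, modulo $\square\circ\ell^*_\E$, are the elements of
$N^{n+1}$ annihilated by $\ell_\E$. They are called \emph{shadows} of
symmetries. Solutions $C$, modulo $\square\circ\ell_\E$, are the elements of
$M^{n+1}$ annihilated by $\ell_\E^*$. Linearization is a derivation
$\delta\colon\F\to M$ that commutes with total derivatives, with $\delta u=v$
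and $\delta p=q$. Its kernel consists, locally, of the functions of $t,x$.

\begin{example}\label{ex:arnold}
Apply $\Lt$ to~\eqref{eq:l*}. Since $\Lt\Omega=0$, the pair
\begin{equation}\label{eq:arnold}
  (\Lt\psi,\ \D\chi)=(-\Omega\psi-\nabla\chi,\ \D\chi)
\end{equation}
satisfies~\eqref{eq:l}. This shadow is the Lie--Poisson operator
of~\cite{Ar,O82}.
\end{example}

\subsection{Elimination of the pressure}
Put $\mu=\xi\cdot\omega$. A point $(z,\xi)\in\E^\infty\times\R^n$ is
\emph{admissible} if $z$ is generic and $\mu\ne0$. On a conic neighborhood of an
admissible point, consider the ring $\Psi$ of formal pseudodifferential
operators. Its elements are series $\sum_{j\le r}a_j(z,\xi)$, where each $a_j$
is smooth, of finite order in $z$, and homogeneous of degree $j\in\mathbb Z$ in
$\xi$. The product is
\[
  a\circ b=\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha a\,D^\alpha b,
\]
so that $\xi_i$ stands for $D_i$. Let $P=1-\nabla\,\nabla^{-2}\dv$ be the Leray
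projector, and set
\[
  \hat M=\Bigl(\bigoplus_i\Psi v^i\Bigr)\Big/\Psi\dv v,\qquad
  \hat N=\Bigl(\bigoplus_i\Psi\psi^i\Bigr)\Big/\Psi\dv\psi.
\]
An element of either module is represented by a unique row $a\in\Psi^n$ with
$a=a\circ P$. Put
\begin{equation}\label{eq:press}
  q=-2\nabla^{-2}\dv(Av),\qquad \chi=-\nabla^{-2}\dv(\Omega\psi),
\end{equation}
and define $D_tv$ and $D_t\psi$ by~\eqref{eq:l} and~\eqref{eq:l*}. Then
$\D\dv v=\D\dv\psi=0$ identically, so $D_t$ acts on $\hat M$ and $\hat N$. We
obtain maps $M\to\hat M$ and $N\to\hat N$ commuting with all total derivatives.

Elements of the images are called \emph{local}. Their homogeneous components
have coefficients in $\F[\xi,1/\xi^2]$. In particular, they are defined for all
real $\xi\ne0$ and determined by their values on any open cone. The following
fact is proved in the Appendix.

\begin{proposition}\label{pr:inj}
The maps $M\to\hat M$ and $N\to\hat N$ are injective. The $\F$-module $N$ has a
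basis containing $\D\chi$.
\end{proposition}

One consequence will be used several times. If $f\in\F$ and $\nabla f=0$, then
$\nabla^2\delta f=0$, whence $\delta f=0$, and $f$ is locally a function of $t$.

\subsection{Symbols}
Let $V=\xi^\perp\subset\R^n$. An element of $\hat M$ or $\hat N$ of order at
most $r$ has a \emph{symbol} of degree $r$. This is a linear function of an
amplitude $v\in V$ or $\psi\in V$, and it vanishes exactly when the order is
less than $r$. The operator $\D$ does not raise the order. On symbols it acts as
the extension of the vector field $\D$ given by
\begin{equation}\label{eq:kelvin}
  \D\xi=-A^T\xi,\qquad
  \D v=-Av+2\,\frac{\xi\cdot Av}{\xi^2}\,\xi,\qquad
  \D\psi=A^T\psi+\frac{\xi\cdot\Omega\psi}{\xi^2}\,\xi.
\end{equation}
Indeed, for $a\in\Psi$ the commutator $[\D,a]$ has leading term
$\D(a)-A^T\xi\cdot\partial_\xi a$, and the other two formulas come
from~\eqref{eq:press}.

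\begin{remark}
The equations for $\xi$ and $v$ are the bicharacteristic-amplitude equations of
short-wave stability theory~\cite{FV,LH}.
\end{remark}

For divergence-free vectors $\Phi\in\hat M^n$ and $\Theta\in\hat N^n$, put
\begin{align*}
  \Lambda^*\Phi&=P(\D\Phi-A^T\Phi)=P\bigl((\Lt\Phi)^\flat+\iota_\Phi\Omega\bigr),\\
  \Lambda\Theta&=P(\D\Theta+A\Theta)=P\bigl(\Lt\Theta^\flat+\iota_\Theta\Omega\bigr).
\end{align*}
The vector parts of solutions of~\eqref{eq:oper} satisfy $\Lambda\Theta=0$ and
$\Lambda^*\Phi=0$.

If $\Phi$ has order at most $r$ and symbol $\hat\Phi(v)\in V$, we call
$Q(v,v')=\hat\Phi(v)\cdot v'$ its \emph{form} of degree $r$. The form of
$\Theta$ is $Q(\psi,\psi')=\hat\Theta(\psi)\cdot\psi'$. Let both arguments
evolve by~\eqref{eq:kelvin}. Since $\hat\Phi$ and $\hat\Theta$ are orthogonal to
$\xi$, the Leibniz rule shows that
\begin{equation}\label{eq:form}
  \text{the form of degree $r$ of $\Lambda^*\Phi$, or of $\Lambda\Theta$, is }\D Q.
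\end{equation}

Let $J\colon V\to V$ be the skew operator $-\Omega$ followed by orthogonal
projection to $V$. For odd $n$, it is invertible exactly when $\mu\ne0$. For
even $n$, its kernel is spanned by $\Omega^{-1}\xi$, and
$\mu=-\lambda\,\nabla\lambda\cdot\Omega^{-1}\xi$ by~\eqref{eq:omega}. For even
$n$ we also need the symbol $\vartheta$ of $\delta\lambda$:
\[
  \vartheta(v)\,\vol=\xi\wedge v^\flat\wedge\Omega^{m-1}/(m-1)!.
\]
It is a nonzero linear form on $V$ for every real $\xi\ne0$, and
$\vartheta\circ J=0$.

Finally, let $H=-P\circ\Omega$, acting on divergence-free vectors. Then
$\Lt\psi=H\psi$ in $\hat N^n$. For $n\ge3$, the operator $H$ has order $0$ and
symbol $\hat H=J$. For $n=2$, we have $J=0$ and
$\operatorname{curl}H\psi=-\psi\cdot\nabla\lambda$. Writing
\begin{equation}\label{eq:two}
  \psi=\phi\,\tilde\xi,\quad\tilde\xi=(-\xi_2,\xi_1),\qquad\text{we get}\qquad
  \psi\cdot\nabla\lambda=\mu\phi,\quad \hat H=-\mu/\xi^2.
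\end{equation}
So $H$ has order $-\epsilon$, where $\epsilon=1$ for $n=2$ and $\epsilon=0$
otherwise.

\section{The transport equation}\label{sec:tr}

We solve the equation $\D Q=G$ in two cases. In the first one, $G$ does not
involve the controls.

\begin{proposition}\label{pr:control}
Let $Q$ be a bilinear form on $V$, homogeneous of degree $r$ in $\xi$ and
defined near an admissible point. Suppose that $G=\D Q$ is symmetric and depends
only on $\xi$ and the $\Omega_{[k]}$. Then the following holds near this point.
\begin{enumerate}
\item[(a)] Let the arguments be $v,v'$. For odd $n$, one has $G=0$ and
$Q=c\mu^rJ^{-1}v\cdot v'$ with $c$ constant. For even $n$, one has
$Q=f(t,\lambda)\mu^{r-2}\vartheta(v)\vartheta(v')$ and $G=\partial_tQ$.
\item[(b)] Let the arguments be $\psi,\psi'$. For $n\ge3$, one has
$G(\psi,\psi)=0$ whenever $\psi\cdot\nabla\lambda=0$, and $G=0$ implies
$Q=f(\lambda)\mu^rJ\psi\cdot\psi'$. For $n=2$, one has
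$Q=f(t,\lambda)\mu^r(\psi\cdot\nabla\lambda)(\psi'\cdot\nabla\lambda)$ and
$G=\partial_tQ$.
\end{enumerate}
Also, near a generic point every $h\in\F$ with $\D h=0$ is a function of
$\lambda$.
\end{proposition}

\begin{proof}
\emph{Removing the controls.} Use the coordinates of
Proposition~\ref{pr:coord}. Suppose that $Q$ depends on some $\D^jh_k$, and take
$j\ge0$ maximal. Then $\D Q$ depends on $\D^{j+1}h_k$, since \eqref{eq:push}
and~\eqref{eq:kelvin} contain only undifferentiated controls. This contradicts
the hypothesis. So the coefficients of $Q$ depend only on $t$, $x$, $\xi$, and
an $l$-jet of $\Omega$, where we take $l\ge1$.

Regard $v$ as a covector modulo $\xi$, and $\psi$ as a vector annihilated by
$\xi$. Then \eqref{eq:kelvin} reads
\[
  \D\xi=-A^T\xi,\qquad \D v=-A^Tv+Jv\pmod\xi,\qquad \D\psi=A\psi+J\psi.
\]
Volume-preserving local diffeomorphisms of $(\R^n,0)$ act by push-forward on
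$l$-jets of closed $2$-forms, on $\xi$, and on the amplitudes. Let $\rho$ be the
corresponding action of the Lie algebra $\g=\bigoplus_{k\ge1}\g_k$; the $\g_k$
with $k>l+1$ act trivially. With $X$ as in~\eqref{eq:push}, we obtain
\[
  G=\partial_tQ+h_0\cdot\partial_xQ+\rho(X)Q+Q(J\cdot,\cdot)+Q(\cdot,J\cdot).
\]
Differentiation with respect to the $h_k$ gives $\partial_xQ=0$ and
$\rho(\h_k)Q=0$ for $k\ge1$.

The space $\h_1$ of traceless symmetric matrices generates
$\g_1=\mathfrak{sl}_n$. Each $\g_k$ is an irreducible $\mathfrak{sl}_n$-module,
being the traceless part of $S^k(\R^n)^*\otimes\R^n$. Hence the $\h_k$ generate
$\g$, and
\begin{equation}\label{eq:drift}
  \rho(\g)Q=0,\qquad G=\partial_tQ+Q(J\cdot,\cdot)+Q(\cdot,J\cdot).
\end{equation}

\emph{Orbits.} Represent a generic jet of $\Omega$ by a closed form. By the
Darboux theorem, $\Omega=\sum_{i\le m}dy^{2i-1}\wedge dy^{2i}$ in suitable
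coordinates. For odd $n$, we can choose $y^n$ so that
$\vol=dy^1\wedge\dots\wedge dy^n$. For even $n$, we have $d\lambda\ne0$ and can
choose $y^1=\lambda-\lambda(0)$; then $\vol=\Omega^m/(m!\,\lambda)$.

Linear changes of $y$ preserving these normal forms act transitively on the
covectors $\xi$ with a given $\mu\ne0$. For odd $n$ one adds to $y^n$ a linear
function of the other coordinates, and for even $n$ one uses Witt's theorem.
Thus the orbits of admissible pairs (jet of $\Omega$, $\xi$) are the level sets
of $(\lambda,\mu)$. A scalar function annihilated by $\partial_x$ and $\rho(\g)$
is therefore locally a function of $t,\lambda,\mu$. The same argument without
$\xi$ proves the assertion about $h$.

The isotropy algebra of a pair contains $\mathfrak{sp}_{2m}$ for odd $n$, with
$V$ the standard module. For even $n$ it contains $\mathfrak{sp}_{2m-2}$, with
$V$ the sum of a trivial line and the standard module. The only invariant
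bilinear forms on a standard module are the multiples of the symplectic form.

\emph{Odd $n$.} It follows that $Q$ is a multiple of
$J\psi\cdot\psi'=-\Omega(\psi,\psi')$, or of the inverse form $J^{-1}v\cdot v'$.
These forms are invariant under $\g$ and under $J$, so the factor is
$c(t)\mu^r$. By~\eqref{eq:drift}, $G=\partial_tQ$. This form is both symmetric
and skew, so it vanishes.

\emph{Even $n$.} Let $e\ne0$ be the orthogonal projection of $\nabla\lambda$ to
$V$. If $Je=0$, then $\nabla\lambda=(\alpha+\beta\Omega^{-1})\xi$ for some real
$(\alpha,\beta)\ne0$. The operator $\alpha+\beta\Omega^{-1}$ is invertible, so
such $\xi$ form a set of dimension at most two. Hence for $n\ge4$ we have
$Je\ne0$ on a dense set. Also, $Je\perp e$.

In case~(a), the symmetric part of $Q$ is
$f(t,\lambda)\mu^{r-2}\vartheta\otimes\vartheta$. The skew part $Q^-$ is either
zero or, for $n\ge4$, has kernel exactly $\R e$. Substituting $e$ in the skew
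part of~\eqref{eq:drift} gives $Q^-(Je,\cdot)=0$. So $Q^-=0$, and
$G=\partial_tQ$ because $\vartheta\circ J=0$.

In case~(b), $Q=\mu^r\bigl(f\,J\psi\cdot\psi'+f_1(e\cdot\psi)(e\cdot\psi')\bigr)$,
where $f$ and $f_1$ depend on $t,\lambda$. For $n=2$ we have $J=0$, and the
claim follows. For $n\ge4$, equation~\eqref{eq:drift} gives $\partial_tf=0$ and
\[
  G=\mu^r\bigl(\partial_tf_1\,e\otimes e-f_1(Je\otimes e+e\otimes Je)\bigr).
\]
This form vanishes on $e^\perp$, and it is zero only if $f_1=0$.
\end{proof}

In the second case, $G$ may involve the controls, but it has no poles in $\xi$.
Put $s=\xi\cdot A\xi$, so that $\D\xi^2=-2s$. At a generic point, $S$ is real,
traceless, and nonzero. Therefore $s\ne0$ on a dense subset of the complex cone
$\xi^2=0$. Let $\Sigma\subset\mathbb C^{2n}$ be the variety
$\xi^2=\xi\cdot v=0$.

\begin{proposition}\label{pr:pole}
On an open set of generic points, let $Q(v,v)$ be a quadratic form on $V$ of
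degree $0$ with coefficients in $\F[\xi,1/\xi^2]$. If $\D Q$ is polynomial in
$\xi$, then $Q=h|v|^2$ with $h\in\F$.
\end{proposition}

\begin{proof}
Write $Q=(\xi^2)^{-j}Q_0$, where $Q_0$ is a symmetric form on $\R^n$, polynomial
of degree $2j$ in $\xi$, and $j\ge0$ is minimal. Multiply $\D Q$ by
$(\xi^2)^{j+1}$ and restrict to $\Sigma$. By~\eqref{eq:kelvin},
\[
  j\,s\,Q_0(v,v)+2(\xi\cdot Av)\,Q_0(\xi,v)=0\qquad\text{on }\Sigma.
\]
Assume $s\ne0$. On $\Sigma$ we may take $v=\xi$, which gives $Q_0(\xi,\xi)=0$.
Differentiation in $v$ along $\xi$ then gives $(j+1)Q_0(\xi,v)=0$. Consequently,
$jQ_0(v,v)=0$.

Suppose that $j\ge1$. For $n\ge3$, the complete intersection $\Sigma$ is smooth
outside the subset $\xi=0$, which has smaller dimension. So $\Sigma$ is reduced,
the points with $s\ne0$ are dense in it, and $Q_0(v,v)$ lies in the ideal
$(\xi^2,\xi\cdot v)$. For $n=2$, the binary form $Q_0(\tilde\xi,\tilde\xi)$ is
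divisible by $\xi^2$, and the quotient can be written as
$Q_1(\tilde\xi,\tilde\xi)$ with $Q_1$ polynomial. In both cases the division is
a linear operation on coefficients, so it preserves smoothness. This contradicts
the minimality of $j$.

Thus $Q=Q_0$ does not depend on $\xi$. Since it vanishes on null vectors, it is
a multiple of $g$.
\end{proof}

\section{Approximate shadows}\label{sec:app}

Every solution of $\D Q=0$ found in Proposition~\ref{pr:control} is the form of
an explicit vector, and the error of this vector can be computed. For
$k\in\mathbb Z$ and $f=f(\lambda)$, consider the symmetric tensor
\[
  \Gamma_{k,f}=kf\,L_\omega g+df\otimes\omega^\flat+\omega^\flat\otimes df.
\]

\begin{proposition}\label{pr:approx}
Near an admissible point there are divergence-free vectors
$\Phi_{k,f}\in\hat M^n$ and $\Theta_{k,f}\in\hat N^n$, with
$\Phi_{1,f}=\delta(f\omega)$, whose orders and forms are as follows:
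\[
\begin{array}{lll}
  &\text{order at most}&\text{form of that degree}\\[2pt]
  \Phi_{k,f},\ n\text{ odd}&k&f\mu^kJ^{-1}v\cdot v'\\
  \Phi_{k,f},\ n\text{ even}&k+1&-f\mu^{k-1}\vartheta(v)\vartheta(v')\\
  \Theta_{k,f}&k-\epsilon&f\mu^k\hat H\psi\cdot\psi'\\
  \Lambda^*\Phi_{k,f}&k-1&-\mu^{k-1}\Gamma_{k,f}(v,v')\\
  \Lambda\Theta_{k,f}&k-1-2\epsilon&
     (-1)^\epsilon\mu^{k-1}\Gamma_{k,f}(\hat H\psi,\hat H\psi').
\end{array}
\]
\end{proposition}

\begin{proof}
The field $\zeta=f\omega$ is divergence-free, $\Lt\zeta=0$, and
$\iota_\zeta\Omega$ is the differential of a function of $\lambda$. Hence
$L_\zeta$ commutes with $d$, $\dv$, $\Lt$, and $X\mapsto\iota_X\Omega$. The
operator $L_\omega$ has scalar symbol $\mu$, so it is invertible on tensors with
components in $\hat M$ or $\hat N$. Therefore
\[
  R=L_\omega^{k-1}L_\zeta
\]
has the same commutation properties, and its symbol is $f\mu^k$.

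It does not commute with lowering of indices, since
$L_\zeta(X^\flat)-(L_\zeta X)^\flat=(L_\zeta g)X$. By the Leibniz rule, which
covers negative powers as well, the operator
\[
  KX=R(X^\flat)-(RX)^\flat
\]
has order at most $k-1$ and symbol
$\mu^{k-1}\bigl((k-1)fL_\omega g+L_\zeta g\bigr)=\mu^{k-1}\Gamma_{k,f}$.

Below, $\equiv$ is equality modulo exact $1$-forms. Linearizing the properties
of $\zeta$, we find for $\beta=\delta\zeta$ that
\[
  \dv\beta=0,\qquad \Lt\beta=L_\zeta v,\qquad
  \iota_\beta\Omega\equiv-\iota_\zeta\,dv^\flat\equiv-L_\zeta v^\flat.
\]
For odd $n$, the order of $\beta$ is at most $1$, and the last relation gives
$J\hat\beta=f\mu v$. For even $n$, the order is at most $2$, and the definition
of $\omega$ gives
$\iota_{\hat\beta}\vol=f\vartheta(v)\,\xi\wedge\Omega^{m-1}/(m-1)!$, that is,
$\hat\beta\cdot v'=-f\vartheta(v)\vartheta(v')$. So
$\Phi_{k,f}=L_\omega^{k-1}\beta$ has the stated form, and
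\[
  \Lambda^*\Phi_{k,f}=P\bigl((Rv)^\flat-R(v^\flat)\bigr)=-PKv.
\]

Next, put $\Theta=\Theta_{k,f}=HR\psi$ and $w=H\psi=\Lt\psi$. We have
$\Theta^\flat\equiv-R\,\iota_\psi\Omega\equiv R(w^\flat)$. Hence
$\Lt\Theta^\flat\equiv-\iota_{Rw}\Omega$ and, since $Rw$ is divergence-free,
$\Theta-Rw=PKw$. Thus
\[
  \Lambda\Theta=P\,\iota_{\Theta-Rw}\Omega=-HPKH\psi.
\]
The last line of the table follows, because $\hat H$ is skew for $n\ge3$ and
scalar for $n=2$.
\end{proof}

The errors just computed cannot be removed by adding lower terms.

\begin{proposition}\label{pr:obstr}
Suppose that, on an open set of admissible points, one of the last two forms in
Proposition~\ref{pr:approx} equals $\D Q$ for a form $Q$ of the same degree.
Then $kf=0$ and $df=0$ on this set.
\end{proposition}

\begin{proof}
Both forms satisfy the hypothesis on $G$ in Proposition~\ref{pr:control}. We
first show that $\Gamma=\Gamma_{k,f}$ vanishes. Fix a point of $\E^\infty$. The
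identities below are rational in $\xi$, so they extend to all real $\xi\ne0$.

Consider the first form. For odd $n$, we get $\Gamma(v,v)=0$ on every $V$, so
$\Gamma=0$. For even $n$, we get $\mu^2\Gamma(v,v)=c\,\vartheta(v)^2$ with $c$
independent of $\xi$. Choosing $\xi\ne0$ with $\mu=0$ gives $c=0$, and again
$\Gamma=0$.

Consider the second form. For $n=2$, formulas~\eqref{eq:two} give
$\mu^2\Gamma(\tilde\xi,\tilde\xi)=c\,(\xi^2)^2$, and we conclude in the same
way. For $n\ge3$, we get $\Gamma(J\psi,J\psi)=0$ on the subspace
$\psi\cdot\nabla\lambda=0$, which is complementary to $\ker J$ when $\mu\ne0$.
So $\Gamma$ vanishes on the image of $J$. For odd $n$ and $\mu\ne0$, this image
is $V$. For even $n\ge4$, it is $\{\xi,\Omega^{-1}\xi\}^\perp$, which contains a
given vector $v$ as soon as $\xi\perp v,\Omega^{-1}v$. Hence $\Gamma=0$.

By Example~\ref{ex:a}, the polynomial $L_\omega g$ is nonzero, which finishes
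the proof for odd $n$. For even $n$, the same example shows that $L_\omega g$
depends on $\Omega_{[2]}$, whereas $f$, $df$, and $\omega$ do not. So $kf=0$,
and then $df=0$ because $\omega\ne0$.
\end{proof}

\section{Conservation laws}\label{sec:cl}

\subsubsection*{The defining equation}
Let $\ell_\E^*(\eta,\kappa)=0$. Applying $\delta$, we get $\dv\delta\eta=0$ and
\[
  \D\delta\eta-A^T\delta\eta+\nabla(\delta\kappa-\eta\cdot v)+(L_\eta g)v=0.
\]
Thus $\Phi=\delta\eta$ is a local divergence-free solution of
\begin{equation}\label{eq:def}
  \Lambda^*\Phi=-P(\Gamma_0v),
\end{equation}
with $\Gamma_0=L_\eta g$. The right-hand side has order at most $0$, however
high the order of $\eta$ is.

\begin{remark}
For evolution equations in one space variable, passing to such an approximate
operator equation is the starting point of the symmetry approach to
integrability~\cite{MSS}.
\end{remark}

\subsubsection*{Bounding the order}
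The results of Section~\ref{sec:app} leave very few possibilities for~$\Phi$.

\begin{proposition}\label{pr:bound}
On an open set of generic points, let $\Phi\in M^n$ be a divergence-free
solution of~\eqref{eq:def}, where $\Gamma_0$ is any matrix over $\F$. If the
order of $\Phi$ in $\hat M^n$ is positive, then it is $1$ for odd $n$ and $2$
for even $n$. If $\Gamma_0=0$, then $\Phi=0$.
\end{proposition}

\begin{proof}
Let $\Phi\ne0$. By Proposition~\ref{pr:inj}, it has a finite order $r$. Assume
that $r\ge1$ or $\Gamma_0=0$, and work near an admissible point where the form
$Q$ of $\Phi$ is nonzero. By~\eqref{eq:form}, $\D Q=0$. By
Proposition~\ref{pr:control}, $Q$ is the form of some $\Phi_{k,f}$ with $f\ne0$,
where $k=r$ for odd $n$ and $k=r-1$ for even $n$.

Since $\Phi$ is local, $Q$ is rational in $\xi$ and bounded on the real unit
sphere. At $\mu=0$, however, $J$ is singular for odd $n$, and $\vartheta\ne0$
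for even $n$. Hence $k\ge1$.

Suppose that $k\ge2$ or $\Gamma_0=0$, so that $\Lambda^*\Phi$ has order less
than $k-1$. For odd $n$, put $\Phi'=\Phi-\Phi_{k,f}$. For even $n$, this
difference has order at most $k$, and its form of degree $k$ is annihilated by
$\D$. It is therefore the form of some $\Phi_{k-1,f_1}$, and we put
$\Phi'=\Phi-\Phi_{k,f}-\Phi_{k-1,f_1}$.

In both cases $\Phi'$ has order at most $k-1$, and its form $Q'$ of that degree
satisfies $\D Q'=\mu^{k-1}\Gamma_{k,f}(v,v')$. Proposition~\ref{pr:obstr} gives
$kf=0$, a contradiction. So $k=1$ and $\Gamma_0\ne0$.
\end{proof}

\subsubsection*{Completeness of the classical list}
It remains to treat the terms of order zero.

\begin{theorem}\label{th:cl}
For every $n\ge2$, each smooth solution of $\ell_\E^*(\eta,\kappa)=0$ on
$\E^\infty$ is a linear combination of the generating
functions~\eqref{eq:list}. The same is true for germs of solutions at generic
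points. Consequently, every local conservation law of the Euler equations is a
linear combination of the laws~\eqref{eq:list} and a trivial one.
\end{theorem}

\begin{proof}
We first work near a generic point. By Propositions~\ref{pr:bound}
and~\ref{pr:control}, the form of $\delta\eta$ of degree $1$ (odd $n$) or $2$
(even $n$) is that of $\delta(f\omega)$ for some $f(\lambda)$. Subtract the
corresponding helicity or enstrophy. By Proposition~\ref{pr:bound} again,
$\delta\eta$ now has order at most $0$.

Its form $Q$ of degree $0$ satisfies $\D Q=-(L_\eta g)(v,v')$. By
Proposition~\ref{pr:pole}, $Q(v,v)=h|v|^2$. Since $\D|v|^2=-2v\cdot Sv$, we
obtain
\[
  L_\eta g=2hS-(\D h)\,g.
\]
Taking the trace gives $\D h=0$. Thus $h=h(\lambda)$ and $L_\eta g=2hS$. For
even $n$, apply $\delta$ to this identity:
\[
  D_i\delta\eta^j+D_j\delta\eta^i
  =h(D_iv^j+D_jv^i)+2h'(\lambda)\,S_{ij}\,\delta\lambda.
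\]
Take symbols of degree $1$ and contract both indices with $v'\in V$. This gives
$h'(\lambda)\vartheta(v)\,v'\cdot Sv'=0$ for all $\xi$. So $h$ is constant for
every $n$.

After subtracting $h$ times the energy, we have $L_\eta g=0$. As for ordinary
Killing fields, this implies $D_iD_j\eta=0$. By the consequence of
Proposition~\ref{pr:inj} noted above, $\eta=a(t)+W(t)x$ with $W$ skew. The
equation $\ell^*_\E(\eta,\kappa)=0$ becomes
\[
  \dot a+\dot Wx+\nabla(\kappa-\eta\cdot u)=0.
\]
Applying $d$ gives $\dot W=0$, and then
$\kappa=\eta\cdot u-\dot a\cdot x+b(t)$. This proves the statement on germs.

Now let $(\eta,\kappa)$ be defined on all of $\E^\infty$. Near each generic
point there is a unique decomposition
\[
  \eta=f(\lambda)\omega+hu+Wx+a(t).
\]
The derivatives $\partial\eta/\partial u$ and $\partial\eta/\partial x$ are
smooth and locally constant on a dense open set. So $h$ and $W$ are global
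constants.

The generic points with given $t$ and $\lambda$ form a connected set. Indeed,
the conditions $S=0$ and $\omega=0$ have codimension at least two, and for even
$n$ the skew matrices with a given nonzero Pfaffian form one orbit of
$SL_n(\R)$. For odd $n$, therefore, $f$ and $a(t)$ are globally defined.

For even $n$, they are defined on each of the sets $\lambda>0$ and $\lambda<0$.
By continuity, $\eta-hu-Wx=a(t)$ at the points where $\Omega_{[1]}=0$. Letting
$\lambda\to0$ through such points shows that the two functions $a(t)$ agree.
Evaluation on the jets of Example~\ref{ex:a} with $\lambda=c+x^1$, $c\in\R$,
then shows that $f$ is smooth at $\lambda=0$.

After subtracting the corresponding generating functions, we are left with
$\eta=0$ and $\nabla\kappa=0$, so $\kappa=b(t)$.
\end{proof}

\subsubsection*{Nonexistence of a Lagrangian}
The case $\Gamma_0=0$ of Proposition~\ref{pr:bound} settles the inverse problem
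of the calculus of variations for~\eqref{eq:euler}, with differential
multipliers of any order.

\begin{theorem}\label{th:lagr}
Every solution $C$ of $\ell_\E^*\circ C=C'\circ\ell_\E$ has the form
$\square\circ\ell_\E$. There is no local Lagrangian in $u$ and $p$ such that its
Euler--Lagrange expressions and the left-hand sides of~\eqref{eq:euler} are
obtained from each other by operators in total derivatives.
\end{theorem}

\begin{proof}
Let $(\Phi,\sigma)\in M^{n+1}$ represent $C$. By Proposition~\ref{pr:bound},
$\Phi=0$ at generic points. Then $\nabla\sigma=0$, so $\sigma=0$ there by
Proposition~\ref{pr:inj}. Since $M$ is free (see the Appendix), both vanish
everywhere by continuity.

Denote the left-hand side of~\eqref{eq:euler} by $Z$. Suppose that $C'(Z)$ is an
Euler--Lagrange expression and that $Z=T(C'(Z))$. On $\E^\infty$, the
linearization $C'\circ\ell_\E$ is self-adjoint. Thus $C=C'^*$ solves our
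equation, and $C=\square\circ\ell_\E$. Also $\ell_\E=T\circ C'\circ\ell_\E$,
whence $T\circ C'=1$, because the symbol of $\ell_\E$ has nonzero determinant.
Taking adjoints gives $\square\circ\ell_\E\circ T^*=1$.

Restrict this identity to a formal solution. It becomes an identity between
square matrices over the Noetherian ring of differential operators with formal
power series coefficients. One-sided inverses of such matrices are two-sided, so
$\ell_\E$ is invertible. But $\ell_\E(0,1)=0$.
\end{proof}

\section{Hamiltonian operators}\label{sec:ham}

\subsubsection*{Solving the defining equation}
A local Hamiltonian operator is a solution $B$ of~\eqref{eq:oper}, taken modulo
$\square\circ\ell_\E^*$, that is skew-symmetric and has zero Schouten square.
See~\cite{KKV}, and~\cite{KKVV} for systems not in evolutionary form. For the
Euler equations, the linear condition alone determines $B$.

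\begin{theorem}\label{th:ham}
For every $n\ge2$, each solution of $\ell_\E\circ B=B'\circ\ell_\E^*$ on a
connected open subset of $\E^\infty$ is a constant multiple of the Lie--Poisson
operator~\eqref{eq:arnold}, modulo operators $\square\circ\ell_\E^*$.
\end{theorem}

\begin{proof}
Let $(\Theta,\sigma)\in N^{n+1}$ be the corresponding shadow, so that
$\dv\Theta=0$ and $\Lambda\Theta=0$. Suppose that $\Theta\ne0$ on some open set
of generic points, and let $k-\epsilon$ be its order there. Work near an
admissible point where its form is nonzero. By~\eqref{eq:form} and
Proposition~\ref{pr:control}(b), this is the form of some $\Theta_{k,f}$ with
$f\ne0$. For $n=2$ we use here that
$\hat H\psi\cdot\psi'=-\mu^{-1}(\psi\cdot\nabla\lambda)(\psi'\cdot\nabla\lambda)$.

For $n\ge3$, put $\Theta'=\Theta-\Theta_{k,f}$. For $n=2$, this difference has
order at most $k-2$, while its image under $\Lambda$ has order at most $k-3$. So
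its form is that of some $\Theta_{k-1,f_1}$, and we put
$\Theta'=\Theta-\Theta_{k,f}-\Theta_{k-1,f_1}$.

In both cases $\Theta'$ has order at most $k-1-2\epsilon$. In that degree,
$\Lambda\Theta'$ and $-\Lambda\Theta_{k,f}$ have the same form. By
\eqref{eq:form} and Proposition~\ref{pr:obstr}, $k=0$ and $df=0$. In particular,
a nonzero $\Theta$ has order exactly $-\epsilon$.

Near an arbitrary generic point, therefore, the symbol of $\Theta$ of degree
$-\epsilon$ is $f(\lambda)\hat H\psi$, with $df=0$ wherever $f\ne0$. So $f$ is a
constant $c$. The vector part of the shadow
$(\Theta,\sigma)-c(\Lt\psi,\D\chi)$ has order less than $-\epsilon$, hence it
vanishes. Then $\nabla(\sigma-c\,\D\chi)=0$, and $\sigma=c\,\D\chi$ by
Proposition~\ref{pr:inj}.

Finally, $c$ is the coefficient of the basis element $\D\chi$ in $\sigma$. It is
thus a smooth function that is locally constant on a dense open set, so it is
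constant.
\end{proof}

\subsubsection*{Discussion\textup{:} the role of locality}
Locality is essential in these theorems. Kelvin's circulations are conserved
quantities that are not given by local conservation laws, and variational
principles exist once particle labels or Clebsch potentials are added. We make
no claim about structures that depend on such nonlocal variables, or about
conserved integrals that have no local flux.

\section*{Appendix: Proof of Proposition~\ref{pr:inj}}

We give a spanning set for each module and show that its image is linearly
independent over $\F$. It suffices to check independence of symbols of equal
degree at a generic point, since coefficients that vanish at generic points
vanish everywhere. Each spanning set is then a basis.

\subsubsection*{The module $M$}
It is spanned by the spatial derivatives of $v$ and of $\D^jq$, $j\ge0$. We have
$\nabla^2q=-2\dv(Av)$, and $[\nabla^2,\D]$ is a spatial operator. By induction,
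$\nabla^2\D^jq$ is a combination of spatial derivatives of $v$ and of $\D^iq$
with $i<j$. Together with $\dv v=0$, this shows that $M$ is spanned by
\begin{equation}\label{eq:basis}
  D^\alpha v^i\ \ (i<n),\qquad D^\alpha v^n\ \ (\alpha_n=0),\qquad
  D^\alpha\D^jq\ \ (\alpha_n\le1).
\end{equation}
By~\eqref{eq:press} and~\eqref{eq:kelvin}, the symbol of $\D^jq$, of degree
$-1$, is
\begin{equation}\label{eq:poles}
  \frac{c_js^j\,\xi\cdot Av+\xi^2(\cdots)}{(\xi^2)^{j+1}},\qquad
  c_0=-2,\quad c_{j+1}=2(j+2)c_j,
\end{equation}
where the dots denote a polynomial.

In a relation between symbols, take the largest $j$ for which the polynomial
coefficient $B_j(\xi)$ of~\eqref{eq:poles} is nonzero. Clear denominators,
restrict to $\Sigma$, and put $v=\xi$. This gives $B_js^{j+1}=0$ on the cone
$\xi^2=0$, so $\xi^2$ divides $B_j$. That is impossible, since $B_j$ has degree
at most one in $\xi_n$.

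The relation therefore reads $b(\xi)\cdot v=0$ on $V$, with $b$ polynomial.
Hence $b=c(\xi)\xi$ for a polynomial $c$. As $b_n$ does not depend on $\xi_n$,
we get $c=0$.

\subsubsection*{The module $N$ for $n\ge3$}
In the same way, $N$ is spanned by~\eqref{eq:basis} with $\psi,\chi$ in place of
$v,q$. Since $\xi\cdot\Omega\xi=0$, the symbol of $\D^j\chi$ is
\[
  \frac{-2^jj!\,s^j\,\xi\cdot\Omega\psi+\xi^2(\cdots)}{(\xi^2)^{j+1}}.
\]
The linear form $\xi\cdot\Omega\psi$ vanishes on $\xi^\perp$ only if $\xi$ is an
eigenvector of $\Omega$. The cone $\xi^2=0$ is irreducible and spans
$\mathbb C^n$, while $\Omega$ is not scalar. So the eigenvectors are nowhere
dense in the cone, and the preceding argument applies with a general
$\psi\in\xi^\perp$.

\subsubsection*{The module $N$ for $n=2$}
Put $v=\Lt\psi$ and $q=\D\chi$. By Example~\ref{ex:arnold}, this pair
satisfies~\eqref{eq:l}. Moreover, $\nabla\chi=-v-\Omega\psi$ and
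$\operatorname{curl}v=-\psi\cdot\nabla\lambda$. So $N$ is spanned by the three
families
\[
  \chi,\ D^\alpha\psi^1,\ D_1^a\psi^2;\qquad
  D_1^av^1,\ D_1^av^2;\qquad
  D^\alpha\D^jq\ \ (\alpha_2\le1).
\]
In the notation~\eqref{eq:two}, the symbols of $\chi$ and $v$ are $\lambda\phi$
and $-\mu\phi\tilde\xi/\xi^2$. The symbol of $\D^jq$, now of degree $-2$, is
obtained by substituting the latter in~\eqref{eq:poles}.

On the two null lines we have $\tilde\xi=\pm i\xi$, and $s$ and $\mu$ are
nonzero for $\xi\ne0$. Hence the symbol of $\D^jq$ has a pole of order exactly
$j+2$ on each line. In a relation, the poles of order at least two exclude the
third family as before. The simple poles then exclude the second one, since the
polynomial multiplying $\mu\phi/\xi^2$ has degree at most one in $\xi_2$. The
symbols in the first family are nonzero multiples of $\phi$ times distinct
monomials in $\xi$, so they are independent. \qed

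\end{document}
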